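# A short proof of the operator-valued Koosis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski and Volberg proved an operator-valued version of Koosis' two-weight theorem using scattering theory, the UMD property of the Schatten classes and regularised determinants. We give a one-page proof from the positivity of one Poisson integral, the mean value property and Fatou's theorem. The second weight is an explicit scalar multiple of the first, and the Schatten class assumption is not needed.

## 1. Introduction

Let $\mathcal K$ be a complex Hilbert space, with inner product linear in the first argument. Let $m$ be normalised Lebesgue measure on $\mathbb T=\partial\mathbb D$. For $1\le p<\infty$, let $\mathbf S_p$ be the Schatten class, with norm $\|\cdot\|_p$. We write $\mathbf S_\infty$ for the space of *all* bounded operators on $\mathcal K$, with the operator norm.

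A *weight* is a Borel function $w:\mathbb T\to\mathbf S_\infty$ such that $w\ge0$ a.e. and $\int(w\chi,\chi)\,dm\le C\|\chi\|^2$ for all $\chi\in\mathcal K$. Let $\mathcal L$ be the linear span of the functions $\zeta\mapsto(\zeta-z)^{-1}\chi$, where $|z|\ne1$ and $\chi\in\mathcal K$. The space $L^2(w)$ is the completion of $\mathcal L$, modulo null vectors, for
$$\|f\|_w^2=\int (wf,f)\,dm .$$
The Hardy projections associated with a weight $w_0$ are
$$(P_\pm f)(\mu)=\pm\lim_{r\to1\mp0}\int\frac{w_0(\zeta)f(\zeta)}{1-r\mu\bar\zeta}\,dm(\zeta),\qquad \mu\in\mathbb T. \tag{1}$$

**Theorem** (Pushnitski and Volberg [9, Theorem 1.1]). *Let $1\le p<\infty$, and let $w_0:\mathbb T\to\mathbf S_p$ be a non-negative Borel function with $\int\|w_0\|_p\,dm=1$. Then for every $f\in\mathcal L$ the limits (1) exist a.e. in the norm of $\mathcal K$. Moreover, there are a non-trivial weight $w_1$ with $\int(w_1\chi,\chi)\,dm\le\|\chi\|^2$ and contractions $X,Y_+,Y_-:L^2(w_0)\to L^2(w_1)$ such that*
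$$P_\pm=\pm\tfrac i2\,(X-Y_\pm). \tag{2}$$
*In particular, $P_\pm:L^2(w_0)\to L^2(w_1)$ are contractions.*

The discussion following the theorem in [9] makes non-triviality precise:
$$w_0=D^*w_1D\ \text{ a.e.},\qquad D\text{ boundedly invertible a.e.},\qquad \|D(\cdot)\|\in L^{1,\infty}(\mathbb T). \tag{3}$$

### Previous work

The scalar two-weight inequality is due to Koosis [6]. His short proof is reproduced in [8, Appendix]. For matrix measures of finite size, Liaw and Treil [7] derive related two-weight estimates from the spectral representation of a finite rank perturbation.

The only proof I know of the theorem above is the original one. It has four stages:

1. It builds two unitary operators and the associated de Branges model [1].
2. It obtains norm boundary values of the $\mathbf S_p$-valued Cauchy transform of $w_0$. This uses the UMD property, the weak type maximal inequality of [10] and Privalov's construction.
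3. It inverts these boundary values, using regularised determinants and Privalov's uniqueness theorem.
4. It identifies the absolutely continuous part of the perturbed operator-valued spectral measure.

### What is new

We prove the following more precise statement with none of these four stages.

**Theorem 1.** *Let $1\le p\le\infty$, and let $w_0:\mathbb T\to\mathbf S_p$ be a non-negative Borel function such that $\rho=\|w_0\|_p$ has integral $1$. The scalar function*
$$h(z)=\int\frac{\zeta+z}{\zeta-z}\,\rho(\zeta)\,dm(\zeta),\qquad z\in\mathbb D,$$
*has finite non-zero radial limits a.e. On $\mathbb T$, put*
$$w_1=\frac{w_0}{|h|^2}.$$

*(a) For every $f\in\mathcal L$ the limits (1) exist a.e. in the norm of $\mathcal K$.*

*(b) The formulas*
$$Xf=i(hf-2P_+f),\qquad Y_+f=ihf,\qquad Y_-f=i(h-2w_0)f$$
*define contractions $L^2(w_0)\to L^2(w_1)$, and (2) holds.*

*(c) We have $\int\|w_1\|_p\,dm\le1$, and hence $\int(w_1\chi,\chi)\,dm\le\|\chi\|^2$. The non-triviality condition (3) holds with $D=ihI$.*

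This contains the theorem of [9], with the same constants. It also allows $p=\infty$, so $w_0$ need not be compact. It gives integrability of $\|w_1\|_p$ for every $p$, which [9] obtains for $p=1$.

For $\dim\mathcal K=1$ our weight is exactly that of [9]. In higher dimensions it is generally different: the simplification is that the Cauchy transform of the operator function $w_0$ is never formed. The appendix, which is not needed for Theorem 1, shows that the same inequality also recovers the particular weight of [9].

Several ideas are borrowed. Dividing a quadratic analytic expression by the Herglotz transform of the weight, and then taking its mean, is Koosis' device [6, 8]. The form of $X$ and $Y_\pm$ is modelled on [1, 9]. In the scalar case, the quotient $u/(1+h)$ below is half the normalised Cauchy transform of Clark's theory [3]. We use no theorem from these papers.

## 2. Standard facts and conventions

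Write $\mathcal P[g]$ for the Poisson integral of $g$. We use two textbook forms of Fatou's theorem; see [5, Chapters I and II] for the scalar statements.

**(F1)** If $g$ is Bochner integrable with values in a Banach space, then $\mathcal P[g](r\zeta)\to g(\zeta)$ in norm for a.e. $\zeta$. The usual proof by Lebesgue points applies unchanged.

Consequently, an analytic function $\eta:\mathbb D\to\mathcal K$ with $\sup_r\int\|\eta(r\zeta)\|^2dm<\infty$ has radial limits a.e. in norm. Indeed, its Taylor coefficients are square summable, so it is the Poisson integral of a function in $L^2(\mathbb T;\mathcal K)$.

**(F2)** A scalar analytic function on $\mathbb D$ with non-negative real part has finite radial limits a.e.

All vector integrals are Bochner integrals. A Borel map from $\mathbb T$ to a metric space has separable range, so $\mathcal K$ need not be separable.

As usual, a measurable $\mathcal K$-valued function $F$ with $\|F\|_w<\infty$ is regarded as an element of $L^2(w)$. This is legitimate because $F$ can be approximated by elements of $\mathcal L$. First restrict $F$ to the set $\{\|F\|+\|w\|\le n\}$, and approximate it there by simple functions. Then use that the span of the functions $(\zeta-z)^{-1}$ is dense in $C(\mathbb T)$, and hence in each scalar space $L^2((w\chi,\chi)\,dm)$.

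## 3. Proof of Theorem 1

We have $h(0)=1$ and $\operatorname{Re}h=\mathcal P[\rho]>0$. By (F2), applied to $h$ and to $1/h$, the radial limits of $h$ are finite and non-zero a.e. Put $h=1$ on the exceptional Borel null set. Then $w_1$ is Borel and non-negative. By (F1), $\operatorname{Re}h=\rho$ a.e. on $\mathbb T$.

Let $W=\mathcal P[w_0]$. Since $w_0\le\rho I$, we have $W\le(\operatorname{Re}h)I$ in $\mathbb D$.

Fix $f\in\mathcal L$. For $z\in\mathbb D$ set
$$u(z)=\int\frac{w_0f}{1-z\bar\zeta}\,dm(\zeta),\qquad v(z)=\int\frac{\bar z\zeta\,w_0f}{1-\bar z\zeta}\,dm(\zeta),\qquad Q=\mathcal P[(w_0f,f)].$$
Then $u$ is analytic, $v$ is anti-analytic, and $v(0)=0$. The two kernels add up to the Poisson kernel, so
$$u+v=\mathcal P[w_0f].$$
By definition, $P_+f$ is the radial limit of $u$. Replacing $r$ by $1/r$ in (1) shows that $P_-f$ is the radial limit of $v$.

For $z\in\mathbb D$ and a constant vector $\xi\in\mathcal K$, define
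$$E(z,\xi)=\mathcal P\big[(w_0(f-\xi),f-\xi)\big](z)\ \ge0 .$$
Expanding the square gives
$$E(z,\xi)=Q(z)-2\operatorname{Re}\big(\xi,u(z)+v(z)\big)+(W(z)\xi,\xi). \tag{4}$$

**Lemma 2.** *Let $k$ be an analytic function on $\mathbb D$ whose values are boundedly invertible operators, with $\operatorname{Re}k\ge W$. Put $\eta=k^{-1}u$. Then for $t\in\{1,2\}$ and $0<r<1$,*
$$\int\Big[E\big(z,t\eta(z)\big)+t(2-t)\operatorname{Re}\big(k(z)\eta(z),\eta(z)\big)\Big]_{z=r\zeta}\,dm(\zeta)\ \le\ \|f\|_{w_0}^2 . \tag{5}$$

In this section $k$ will be one of the scalar functions $1+h$ and $h$.

*Proof.* Put $\xi=t\eta(z)$ in (4). Since $u=k\eta$ and $(W\eta,\eta)\le\operatorname{Re}(k\eta,\eta)$, the bracket in (5) is at most
$$Q-2t\operatorname{Re}(\eta,v).$$
The scalar function $(\eta,v)$ is analytic, because $\eta$ is analytic and $v$ is anti-analytic. It vanishes at $0$. The displayed majorant is therefore harmonic, and its mean over the circle $|z|=r$ is $Q(0)=\|f\|_{w_0}^2$. ∎

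**Proof of (a).** Take $k=1+h$ and $t=1$. Since $E\ge0$ and $\operatorname{Re}k\ge1$, inequality (5) gives
$$\int\|\eta(r\zeta)\|^2dm\le\|f\|_{w_0}^2 .$$
By (F1), $\eta$ has radial limits a.e. in norm. Hence so do $u=(1+h)\eta$ and $v=\mathcal P[w_0f]-u$. This proves (a), and also shows that
$$P_+f+P_-f=w_0f\quad\text{a.e.} \tag{6}$$

**Proof of (b).** Take $k=h$ and $t=2$, so that the second term in (5) vanishes. As $r\to1$, the vector $2\eta(r\zeta)$ tends a.e. to $\xi(\zeta)$, where $\xi=2h^{-1}P_+f$. Note that $Xf=ih(f-\xi)$. By (4) and (F1), the non-negative integrand in (5) tends a.e. to
$$(w_0f,f)-2\operatorname{Re}(\xi,w_0f)+(w_0\xi,\xi)=(w_0(f-\xi),f-\xi)=(w_1Xf,Xf).$$
Fatou's lemma gives $\|Xf\|_{w_1}\le\|f\|_{w_0}$.

The bounds for $Y_\pm$ hold pointwise. Clearly $(w_1Y_+f,Y_+f)=(w_0f,f)$. Since $\operatorname{Re}h=\rho$ and $0\le w_0\le\rho I$, we also have
$$(h-2w_0)^*\,w_1\,(h-2w_0)=w_0-\frac{4w_0^2(\rho-w_0)}{|h|^2}\le w_0 .$$
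Thus $X$ and $Y_\pm$ extend from $\mathcal L$ to contractions. Finally, by (6),
$$\tfrac i2(X-Y_+)f=P_+f,\qquad -\tfrac i2(X-Y_-)f=w_0f-P_+f=P_-f .$$

**Proof of (c).** On $\mathbb T$ we have $\|w_1\|_p=\rho/|h|^2=\operatorname{Re}(1/h)$ a.e. The function $\operatorname{Re}(1/h)$ is positive and harmonic in $\mathbb D$, so Fatou's lemma gives
$$\int\|w_1\|_p\,dm\le 1/h(0)=1 .$$

The operator $D=ihI$ is invertible, and $w_0=D^*w_1D$. The remaining assertion, $h\in L^{1,\infty}$, is Kolmogorov's theorem, and we recall its standard proof. For $\lambda>0$, the harmonic function $\operatorname{Re}\frac{h}{h+\lambda}$ is positive, and it is at least $\frac12$ wherever $|h|\ge\lambda$. Fatou's lemma gives $m\{|h|\ge\lambda\}\le2/(1+\lambda)$.

This completes the proof of Theorem 1. ∎

## 4. Remarks

1. **Further properties of the weight.** The operators $w_1(\zeta)$ and $w_0(\zeta)$ have the same kernel, range and rank. Also $w_0^{1/2}w_1w_0^{1/2}=w_0^2/|h|^2\le I$ a.e. The weak type bound applies to both $h$ and $1/h$, so $\log|h|\in L^q$ for every $q<\infty$. In particular, $\log\|w_1\|$ is integrable if and only if $\log\|w_0\|$ is.

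2. **General functions.** The proof applies to every measurable $f$ with $\|f\|_{w_0}<\infty$, because $\|w_0f\|\le\rho^{1/2}(w_0f,f)^{1/2}$ is then integrable. So the limits (1) exist a.e. for all such $f$, and not only for $f\in\mathcal L$.

3. **Koosis' theorem.** Letting $r\to1$ in (5), with $k=1+h$ and $t=1$, gives
$$\int\|P_+f\|^2\,\omega\,dm\le\|f\|_{w_0}^2,\qquad \omega=\frac{1+\rho}{|1+h|^2}.$$
Since $|1+h|^{-2}\le\omega\le(1+\rho)^{-1}$, we have $\omega\rho\le1$ and $\log\omega\in L^1$. For $\mathcal K=\mathbb C$ this is Koosis' theorem in the form stated in [9, §1.2].

## Appendix. The particular weight of Pushnitski and Volberg

Nothing above depends on this appendix. Let $p<\infty$, and put
$$M=\int w_0\,dm,\qquad H(z)=-i\sqrt{I-M^2}+\int\frac{\zeta+z}{\zeta-z}\,w_0(\zeta)\,dm(\zeta).$$
Then $\operatorname{Re}H=W$, and $U=H(0)$ is unitary. The function $D_0$ of [9] is $iH$, and the weight constructed there is the boundary value of $\operatorname{Re}H^{-1}$.

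**Lemma 3.** *The operator $H(z)$ is invertible for every $z\in\mathbb D$. For a.e. $\zeta$, the operators $H(r\zeta)$ converge in operator norm to an invertible operator $H(\zeta)$.*

This is essentially [9, Lemma 3.1]. The proof below avoids UMD spaces and determinants. It combines M. Riesz's even-power trick with a one-sided estimate in the spirit of Burkholder [2], obtained from a superharmonic function as in [4].

We need one more classical fact, the Hardy–Littlewood maximal theorem: for subharmonic $\varphi\ge0$ on $\mathbb D$,
$$\int\sup_r\varphi(r\zeta)^2\,dm\le C\sup_r\int\varphi(r\zeta)^2\,dm .$$

*Proof.* **Step 1: a maximal estimate.** Fix an integer $n\ge p$ divisible by $4$. Let $g\in L^1(\mathbb T;\mathbf S_n)$ be self-adjoint and non-zero. Put
$$G(z)=\int\frac{\zeta+z}{\zeta-z}\,g\,dm,\qquad \gamma(z)=\int\frac{\zeta+z}{\zeta-z}\,\|g\|_n\,dm .$$
Write $G=A+iB$ with $A,B$ self-adjoint, and let $a=\|A\|_n$ and $b=\|B\|_n$. Since $A=\mathcal P[g]$, we have $a\le|\gamma|$.

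Expand $(A+iB)^n$. The term $(iB)^n$ has trace $b^n$. By Hölder's inequality for traces, the other terms contribute at most $(a+b)^n-b^n$ in modulus. Young's inequality now gives a constant $c=c(n)>0$ such that
$$x:=\operatorname{Re}\operatorname{Tr}G^n\ \ge\ 2b^n-(a+b)^n\ \ge\ \tfrac12(a+b)^n-ca^n .$$
Put $y=c|\gamma|^n$ and $N=x+2y$. Then
$$N\ge y+\tfrac12\|G\|_n^n>0 .$$

Both $x$ and $\log y$ are harmonic. Hence, with $s=1/(2n)$,
$$\Delta(N^s)\le sN^{s-1}\Delta N=2sN^{s-1}y\,|\nabla\log y|^2\le 2s\,y^s|\nabla\log y|^2=\tfrac2s\,\Delta(y^s).$$
So $N^s-\frac2s y^s$ is superharmonic, and
$$\int N(r\zeta)^s\,dm\le N(0)^s+\tfrac2s\int y(r\zeta)^s\,dm .$$
Here $N(0)\le(1+2c)\gamma(0)^n$. Also $y^s=c^s|\gamma|^{1/2}\le\sqrt2\,c^s\operatorname{Re}\gamma^{1/2}$, and the last function is harmonic. It follows that
$$\int\|G(r\zeta)\|_n^{1/2}dm\le C_n\gamma(0)^{1/2}.$$

Since $G$ is analytic, $\log\|G\|_n$ is subharmonic, and hence so is $\|G\|_n^{1/4}$. The maximal theorem yields
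$$\int\sup_r\|G(r\zeta)\|_n^{1/2}\,dm\le C_n'\Big(\int\|g\|_n\,dm\Big)^{1/2}. \tag{7}$$

**Step 2: existence of the limits.** Apply (7) to $g=w_0-\sigma_j$, where $\sigma_j$ are the Fejér means of $w_0$. Then $H-G$ is a polynomial, so
$$\limsup_{r,r'\to1}\|H(r\zeta)-H(r'\zeta)\|\le2\sup_r\|G(r\zeta)\|_n .$$
The left side does not depend on $j$, and $\sigma_j\to w_0$ in $L^1(\mathbb T;\mathbf S_n)$. By (7), the left side vanishes a.e.

**Step 3: invertibility in the disc.** The operator $T(z)=H(z)-U$ is compact, so it suffices to show that $H(z)$ is injective. If $H(z)\chi=0$, then $(W(z)\chi,\chi)=0$, so $w_0\chi=0$ a.e. Thus $U\chi=H(z)\chi=0$, and $\chi=0$.

**Step 4: invertibility on the circle.** Put $R=H^{-1}$. The identity $R=U^*-U^*TU^*+U^*TRTU^*$ gives
$$\|R\|\le1+\|T\|+\|TRT\|. \tag{8}$$
The ranges of the operators $w_0(\zeta)$ lie in one separable closed subspace. Let $\Pi_j$ be finite rank orthogonal projections increasing to the projection onto it.

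We have $\operatorname{Re}R=R^*WR\ge0$. By (F2) and polarisation, for a.e. $\zeta$ each finite matrix $\Pi_jR(r\zeta)\Pi_j$ is bounded in $r$. Fix such a $\zeta$ at which $H(r\zeta)$ converges, and work on the radius ending at $\zeta$.

On this radius the values of $T$ form a relatively norm-compact set of compact operators. Hence $L=\sup\|T\|$ is finite, and $\Pi_jT\Pi_j\to T$ uniformly. Choose $j$ with $2L\|T-\Pi_jT\Pi_j\|\le\frac12$ on the whole radius. Then
$$\|TRT\|\le L^2\|\Pi_jR\Pi_j\|+\tfrac12\|R\| .$$
Together with (8), this shows that $R$ is bounded on the radius. A norm limit of invertible operators with uniformly bounded inverses is invertible. ∎

**Proposition 4.** *The theorem of [9] also holds with*
$$\widetilde w_1=\operatorname{Re}H^{-1},\qquad \widetilde Xf=i(Hf-2P_+f),\qquad \widetilde Y_+f=iHf,\qquad \widetilde Y_-f=-iH^*f ,$$
*and the operators $\widetilde Y_\pm:L^2(w_0)\to L^2(\widetilde w_1)$ are unitary.*

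*Proof.* Set $\widetilde w_1=0$ on the exceptional Borel null set of Lemma 3. Then $\widetilde w_1$ is Borel and non-negative. Fatou's lemma gives
$$\int(\widetilde w_1\chi,\chi)\,dm\le\operatorname{Re}(U^*\chi,\chi)\le\|\chi\|^2 .$$

On $\mathbb T$ we have $H+H^*=2w_0$ a.e. Together with (6), this gives (2). It also gives
$$H^*\widetilde w_1H=w_0=H\widetilde w_1H^*\quad\text{a.e.}$$
Thus $\widetilde Y_\pm$ are isometric bijections between the spaces of measurable functions of finite norm, and they extend to unitary operators.

Finally, apply Lemma 2 with $k=H$ and $t=2$, and let $r\to1$ as in the proof of Theorem 1(b). With $\xi=2H^{-1}P_+f$, we obtain
$$\|\widetilde Xf\|_{\widetilde w_1}^2=\int(w_0(f-\xi),f-\xi)\,dm\le\|f\|_{w_0}^2 .\qquad∎$$

## References

1. L. de Branges, *Perturbations of self-adjoint transformations*, Amer. J. Math. 84 (1962).
2. D. L. Burkholder, *One-sided maximal functions and $H^p$*, J. Funct. Anal. 18 (1975).
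3. D. N. Clark, *One dimensional perturbations of restricted shifts*, J. Analyse Math. 25 (1972).
4. M. Essén, *A superharmonic proof of the M. Riesz conjugate function theorem*, Ark. Mat. 22 (1984).
5. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
6. P. Koosis, *Moyennes quadratiques pondérées de fonctions périodiques et de leurs conjuguées harmoniques*, C. R. Acad. Sci. Paris 291 (1980).
7. C. Liaw and S. Treil, *Matrix measures and finite rank perturbations of self-adjoint operators*, arXiv:1806.08856.
8. F. Nazarov, A. Volberg and P. Yuditskii, *Asymptotics of orthogonal polynomials via the Koosis theorem*, arXiv:math-ph/0510012.
9. A. Pushnitski and A. Volberg, *Spectral perturbation theory and the two weights problem*, arXiv:1306.1912.
10. A. Pushnitski and A. Volberg, *Scattering theory and Banach space valued singular integrals*, arXiv:1211.6694.
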